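\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\hn}[2]{\|#1\|^{\wedge}_{#2}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\Large\bf Exact Hausdorff Measures for Random Self-Similar Sets and for the
Boundary of a Branching Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\noindent
{\footnotesize\textbf{SUMMARY.}} The limit $W$ of the intrinsic martingale of a branching
random walk is the total mass of the natural measure on the associated random fractal. We
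ask when this measure is a Hausdorff measure. For statistically self-similar sets in
$\RR^d$ with the strong open set condition we prove that it always is, whatever the law of
the similarities, provided their number has an exponential moment. One formula gives the
gauge in all cases. For the boundary of the weighted family tree, with finite mean
offspring and a uniformly integrable martingale, we give a necessary and sufficient
condition on the first generation for an exact gauge to exist. For logarithmic tails, with
or without uniform integrability, the critical gauge has a stretched exponential correction,
whose constant we compute.
\end{quote}

\section{Introduction and results}

Alsmeyer and Iksanov \cite{AI} determined when the intrinsic martingale of a branching
random walk has a nontrivial limit $W$, and which logarithmic moments $W$ then has. Their
tool was the perpetuity that appears along the spine of the size-biased tree. One reason to
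want such results is geometric. Copies of $W$ give the normalized masses of the small pieces
of a random fractal, so its moments bear on whether the fractal has positive and finite
Hausdorff measure for some gauge. This article answers that question without regularity
assumptions on the reproduction law. Theorem \ref{main} does so for random self-similar
sets in $\RR^d$, and Theorem \ref{tree} for the boundary of the tree.

\subsection{The branching random walk and its natural measure}

Let $(r_1,\dots,r_N)$ be a random finite sequence of numbers in $(0,1)$. We assume
throughout that $1<\EE N<\infty$. Then $m(\theta)=\EE\sum_i r_i^\theta$ equals one at a
unique point $\alpha>0$. Independent copies of the sequence generate a Galton--Watson tree
$\TT$ with a ratio on each edge. Let $r(v)$ be the product of the ratios between the root
and $v$, let $\FF_n$ be generated by the families of the vertices of generation less than
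$n$, and put
$$L(v)=r(v)^\alpha,\qquad S(v)=-\log L(v),\qquad W_n=\sum_{|v|=n}L(v).$$
As $m(2\alpha)<1$, we have $\max_{|v|=n}r(v)\to0$ a.s. The martingale $W_n$ converges to a
limit $W$. We are in case (A1) of \cite[Theorem 1.3]{AI}, which is due to Biggins
\cite{Big} and Lyons \cite{Lyons}. Thus $W_n$ is uniformly integrable if and only if
\begin{equation}\label{llogl}
\EE W_1\log^+W_1<\infty,
\end{equation}
and then $W>0$ a.s.\ on survival. Write $W(v)$ for the limit belonging to the subtree at
$v$, $\partial\TT$ for the set of infinite rays, and $[v]$ for the set of rays through $v$.
Under (\ref{llogl}), the \emph{natural measure} $\mu$ on $\partial\TT$ is given by
$\mu([v])=L(v)W(v)$.

A \emph{gauge} is a nondecreasing function $g$ on $[0,\infty)$ with $g(0)=g(0+)=0$ and
$g(r)>0$ for $r>0$. The Hausdorff measure $\HH^g$ depends only on the values of $g$ near
zero. We call a deterministic gauge \emph{exact} for one of our random sets if the set has
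positive and finite $\HH^g$-measure a.s.\ on survival.

\subsection{Random self-similar sets}

Let $O\subset\RR^d$ be an open set of diameter one. Let $\psi_1,\dots,\psi_N$ be random
similarities with ratios $r_1,\dots,r_N$ such that the sets $\psi_i(O)$ are disjoint subsets
of $O$. Attach independent copies of this family to the vertices of the tree. Let $\psi_v$ be
the composition of the maps along the path to $v$, and put
$$O_v=\psi_v(O),\qquad K=\bigcap_{n\ge0}\bigcup_{|v|=n}\overline{O_v}.$$
The closed sets along a ray $\zeta$ shrink to a point $\pi\zeta$, and $K=\pi(\partial\TT)$.
Put $\nu=\mu\circ\pi^{-1}$. The \emph{strong open set condition} is the further requirement
that $\PP\{K\cap O\ne\emptyset\}>0$. With $B(x,r)$ denoting a closed ball, define
\begin{equation}\label{Lambda}
\Lambda(p)=\sup_{0<r\le1}\ r^{-\alpha}\Big(\EE\int\nu(B(x,r))^p\,\nu(dx)\Big)^{1/p},
\qquad p\ge1.
\end{equation}

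\begin{thm}\label{main}
Suppose that the strong open set condition holds and that $\EE e^{tN}<\infty$ for some
$t>0$. Then $\Lambda$ is finite and grows at most polynomially, and
\begin{equation}\label{gauge}
g(r)=r^\alpha\,\Lambda\big(\log\log(1/r)\big)\qquad(r\text{ small})
\end{equation}
is an exact gauge for $K$. Moreover, there is a constant $c_0\in(0,\infty)$ such that
a.s.\ $\HH^g(K\cap E)=c_0\nu(E)$ for all Borel sets $E$.
\end{thm}

\begin{cor}\label{cor}
If, in addition, the ratios are bounded below by a positive constant, then the same
conclusions hold for $g(r)=r^\alpha\|W\|_{\log\log(1/r)}$, where $\|W\|_p=(\EE W^p)^{1/p}$.
\end{cor}

For deterministic maps the gauge $r^\alpha$ is exact, by the theorem of Moran \cite{Moran}
and Hutchinson \cite{Hut}. In the random case $K$ still has dimension $\alpha$, but as a
rule $\HH^\alpha(K)=0$; see Falconer \cite{Fal}, Mauldin and Williams \cite{MW} and Graf
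\cite{Graf}. The closest earlier result is in the memoir of Graf, Mauldin and Williams
\cite{GMW}. They obtained exact gauges $r^\alpha(\log\log(1/r))^\theta$ under additional
conditions on the law of the ratios and on the geometry. Theorem \ref{main} covers every law
on boundedly many similarities with the strong open set condition, however irregular. The
ratios may come arbitrarily close to $0$ and $1$, and $O$ may have any shape. To our
knowledge, even the existence of an exact gauge was not known in this generality. The result
is a counterpart of the theorem of Fristedt and Pruitt \cite{FP} on the range of a general
subordinator. Independence between the vertices matters: if all vertices of a generation
use the same maps, there need not be an exact gauge, see Troscheit \cite{Tro}.

\subsection{The boundary of the tree}

To treat heavy tails we work on $\partial\TT$ itself. The distance between two distinct rays
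is $r(v)$, where $v$ is their last common vertex. Put
$$G(x)=\EE W_1\mathbf 1_{\{W_1>x\}}.$$
A bounded nonincreasing function $D$ on $(0,\infty)$ is of \emph{dominated variation} if it
is positive and $\sup_{x>0}D(x)/D(2x)<\infty$.

\begin{thm}\label{tree}
Suppose (\ref{llogl}). Then $\partial\TT$ has an exact gauge if and only if $G$ is not of
dominated variation. In that case there is a continuous exact gauge with $g(2r)\le Cg(r)$,
and for every exact gauge $\HH^g$ is a deterministic multiple of $\mu$.
\end{thm}

When all ratios equal one constant, this problem was studied by Hawkes \cite{Haw}, Liu
\cite{Liu} and Watanabe \cite{Wat}. For that case Watanabe characterized the existence of
an exact Hausdorff measure that is absolutely continuous with respect to $\mu$, and the role
of dominated variation was discovered by him. Theorem \ref{tree} allows arbitrary random
ratios and assumes neither absolute continuity nor any regularity of the gauge.

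Our last result concerns the logarithmic tails that correspond to the moments studied in
\cite{AI}. Condition (\ref{llogl}) is not assumed. Let
$\bar\xi=\EE\sum_{|v|=1}L(v)S(v)$, which is positive and finite.

\begin{thm}\label{logtail}
Suppose $G(x)\sim c_G(\log x)^{-q}$ as $x\to\infty$, where $c_G,q>0$. For $b>0$ and small
$r$ put
$$g_b(r)=r^\alpha\exp\Big(b\big(\alpha\log(1/r)\big)^{1/(q+1)}\Big),\qquad
b_*=\frac{q+1}{q}\Big(\frac{q(q+1)c_G}{\bar\xi}\Big)^{1/(q+1)}.$$
Then, a.s.\ on survival, $\HH^{g_b}(\partial\TT)$ is zero if $b<b_*$ and infinite if
$b>b_*$.
\end{thm}

The natural measure does not detect this threshold. If $q>1$, Lemmas \ref{test} and
\ref{dom} below show that $\mu$ is carried by an $\HH^{g_b}$-null set for every $b$. If
$q\le1$, then $W=0$. For equal ratios and $N\ge1$ the Seneta--Heyde substitute for $\mu$
then has dimension zero, by a theorem of A\"\i d\'ekon \cite{Aid}. We leave open the case
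$b=b_*$, the case $\EE N=\infty$, and a criterion in $\RR^d$ for heavy-tailed $N$.

The usual way to find an exact gauge is to compute the tail of the local mass and invert it.
For a general law this tail is out of reach. We define the gauge by moments instead. Markov's
inequality then bounds the local mass from above at all small scales. A matching bound from
below is needed only along a sparse sequence of scales, and polynomial growth of the moments
is enough to produce one. The independence between scales comes from regeneration times of
the spine.

Section \ref{func} treats functions defined by moments. Section \ref{aux} recalls
size-biasing and estimates the mass of a ball. Theorem \ref{main} and its corollary are proved
in Section \ref{pro1}, and Theorems \ref{tree} and \ref{logtail} in Section \ref{pro2}. The
letters $c,C$ denote positive finite constants that may change from line to line. They never
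depend on the order $p$ of a moment.

\section{Functions defined by moments}\label{func}

\begin{lemma}\label{reg}
Let $\lambda:[1,\infty)\to(0,\infty)$ be nondecreasing, with $p\log\lambda(p)$ convex and
$\lambda(p)\le Cp^\kappa$ for some $\kappa>0$.

{\rm(a)} We have $\lambda(p+1)\sim\lambda(p)$. Near zero, the function
$r^\alpha\lambda(\log\log(1/r))$ is continuous, increasing and regularly varying with index
$\alpha$.

{\rm(b)} If $\lambda(p)=\|Z\|_p$ for a random variable $Z\ge0$, then there is $c>0$ such that
\begin{equation}\label{peak}
\PP\{Z>c\lambda(4p)\}\ge e^{-p/2}
\end{equation}
for an unbounded set of $p$.
\end{lemma}

\begin{proof}
(a) Put $f(p)=p\log\lambda(p)$. Its right derivative satisfies
$f'(p)\le(f(2p)-f(p))/p=O(\log p)$. Hence
$0\le(\log\lambda)'(p)=(f'(p)-\log\lambda(p))/p\to0$. All assertions follow, since
$\log\lambda$ is locally Lipschitz on $(1,\infty)$.

(b) We use the classical device of P\'olya peaks. The function $\lambda(u)u^{-\kappa-1}$ is
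positive and continuous on $(1,\infty)$ and tends to zero. So there are arbitrarily large $u$
with $\lambda(tu)\le t^{\kappa+1}\lambda(u)$ for all $t\ge1$. For such $u$, the
Paley--Zygmund inequality applied to $Z^u$ gives
$$\PP\{Z>\lambda(u)/2\}\ge\frac14\Big(\frac{\lambda(u)}{\lambda(2u)}\Big)^{2u}
\ge4^{-(\kappa+2)u}.$$
Take $p=tu$ with $t=2(\kappa+2)\log4$, and note that
$\lambda(4p)\le(4t)^{\kappa+1}\lambda(u)$.
\end{proof}

By iteration of the defining inequality, a function $D$ of dominated variation satisfies, for
some $\varrho>0$,
\begin{equation}\label{potter}
D(tx)\le Ct^{-\varrho}D(x)\qquad(0<t\le1,\ x>0).
\end{equation}

\section{Size-biasing and auxiliary results}\label{aux}

\subsection{The tree with a spine}

Let $\hP$ be the law of the size-biased tree with its spine $(v_n)_{n\ge0}$; see
\cite{Lyons}, \cite{BK} or \cite[Section 5]{AI}. The family of a spinal vertex has the
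original law biased by $W_1$. The next spinal vertex is chosen in it with probability
proportional to $r_i^\alpha$. Given the spinal families and choices, the other children start
independent copies of the original tree. In the Euclidean setting, families include their
maps. The $n$th \emph{step} consists of the family of $v_{n-1}$, the choice of $v_n$ and the
subtrees of the siblings of $v_n$. The steps are i.i.d.

We use two standard identities. If $\Phi(v)\ge0$ does not depend on the families of $v$ and
its descendants, then
\begin{equation}\label{mto}
\EE\sum_{|v|=n}L(v)\Phi(v)=\hE\Phi(v_n).
\end{equation}
Under (\ref{llogl}), every nonnegative function $\Phi$ of the tree and a ray satisfies
\begin{equation}\label{palm}
\EE\int\Phi(\TT,\zeta)\,\mu(d\zeta)=\hE\Phi\big(\TT,(v_n)_{n\ge0}\big).
\end{equation}
In that case $W(v_n)$ is a function of the steps after the $n$th and has the law
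$x\,\PP\{W\in dx\}$ under $\hP$. In particular $\mu([v_n])\downarrow0$ $\hP$-a.s. We write
$\|\cdot\|_p$ and $\hn{\cdot}{p}$ for the norms under $\PP$ and $\hP$.

Let $Q_n$ be the sum of the $r_i^\alpha$ over the family of $v_{n-1}$, and let
$\xi_n=S(v_n)-S(v_{n-1})>0$. A generic pair $(\xi,Q)$ satisfies
$$\hP\{Q>x\}=G(x),\qquad\hE\xi=\bar\xi,\qquad\hE e^{\xi}=\EE N<\infty.$$
For $s\ge0$ let $\LL_s$ be the finite set of vertices that are first on their ancestral line
to satisfy $S(v)\ge s$. Let $v_{\tau(s)}$ be its spinal member. Summing (\ref{mto}) over $n$
gives the same identity for $\LL_s$ and $v_{\tau(s)}$. The renewal measure of $(S(v_n))$ is
uniformly bounded on unit intervals, so
\begin{equation}\label{over}
\sup_{s\ge0}\hP\{S(v_{\tau(s)})-s>t\}\le C\sum_{k\ge0}\hP\{\xi>t+k\}\le Ce^{-t}.
\end{equation}

Finally, let $\sigma$ be a stopping time for the steps, with a geometric tail bound. Let
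$U_k\ge0$ be a fixed function of the $k$th step. Since $U_k$ is independent of
$\{\sigma\ge k\}$, Minkowski's inequality gives
\begin{equation}\label{stopped}
\Big\|\sum_{k\le\sigma}U_k\Big\|^\wedge_p\le\hn{U_1}{p}\sum_{k\ge1}\hP\{\sigma\ge k\}^{1/p}
\le Cp\,\hn{U_1}{p}\qquad(p\ge1).
\end{equation}

\subsection{The mass of a fixed ball}

In this subsection the assumptions of Theorem \ref{main} are in force. The first lemma is
known; compare \cite{GMW} and \cite{Ros}. We include the short proof.

\begin{lemma}\label{expmom} We have $\|W\|_p\le Cp$ for $p\ge1$.
\end{lemma}

\begin{proof}
The function
$\phi(t)=\EE\exp\big(t(\sum_ir_i^\alpha-1)+bt^2(\sum_ir_i^{2\alpha}-1)\big)$ is smooth near
zero, with $\phi(0)=1$ and $\phi'(0)=0$. For large $b$ we have
$\phi''(0)={\rm Var}\,W_1-2b(1-m(2\alpha))<0$, so that $\phi\le1$ on some interval $[0,t_0]$.
Conditioning on the first generation shows by induction that
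$\EE e^{tW_n}\le e^{t+bt^2}$ on $[0,t_0]$. By Fatou's lemma, $\EE e^{t_0W}<\infty$.
\end{proof}

\begin{lemma}\label{ball}
For all $x\in\RR^d$, $r>0$ and $p\ge1$,
$$\|\nu(B(x,r))\|_p\le Cp^3r^\alpha\big(1+\log^+(1/r)\big).$$
\end{lemma}

\begin{proof}
For $r\ge1$ this follows from Lemma \ref{expmom}. Let $r<1$. With $N(w)$ the number of
children of $w$, put
$$\Xi=\sum_{w:\,r(w)>1/e}\ \sum_{i\le N(w)}W(wi).$$
Comparing volumes shows that generation $n$ has at most $e^d$ vertices with $r(w)>1/e$. Their
expected number is at most $e^{2\alpha}m(2\alpha)^n$. Therefore
$$\|\Xi\|_p\le\sum_{n\ge0}e^d\big(e^{2\alpha}m(2\alpha)^n\big)^{1/p}\|N\|_p\|W\|_p\le Cp^3.$$

For integers $0\le k\le\log(1/r)$, let $\Gamma_k$ consist of those $v\in\LL_{\alpha k}$ for
which $r(v)>e^{-k-1}$ and $\overline{O_v}$ meets $B(x,r)$. These sets $O_v$ are disjoint and
lie in $B(x,2e^{-k})$, so $\#\Gamma_k\le C$. A ray that is mapped into $B(x,r)$ passes
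through a vertex $wi$ with $r(wi)<r\le r(w)$. If $e^{-k-1}<r(w)\le e^{-k}$, then $w$ equals
or descends from some $v\in\Gamma_k$, and $r(w)/r(v)>1/e$. Hence
$$\nu(B(x,r))\le r^\alpha\sum_k\sum_{v\in\Gamma_k}\Xi(v),$$
where $\Xi(v)$ is the copy of $\Xi$ for the subtree at $v$. This copy is independent of the
event $\{v\in\Gamma_k\}$. So the inner sum has $p$th moment at most
$C^{p-1}\EE\#\Gamma_k\,\EE\Xi^p\le C^p\EE\Xi^p$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pro1}

Let $X$ be the image of the spine under $\pi$. It is the limit of backward iterations of
i.i.d.\ affine maps, that is, a perpetuity in $\RR^d$. By (\ref{palm}),
$\Lambda(p)=\sup_{r\le1}r^{-\alpha}\hn{\nu(B(X,r))}{p}$. Thus $\Lambda$ is nondecreasing and
$p\log\Lambda(p)$ is convex.

\subsection{Regeneration}

Call $v$ \emph{interior} if $r(v)\le1/e$ and $\dist(O_v,O^c)>r(v)$. If $\pi\zeta\in O$, all
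but finitely many vertices of $\zeta$ are interior. By the strong open set condition and
(\ref{mto}), there is $n_0$ such that $v_{n_0}$ is interior with positive probability. If
$v_{(j+1)n_0}$ is interior as a vertex of the subtree at $v_{jn_0}$, then it is interior in
the whole tree. These events are independent for different $j$. Hence the first time $\sigma$
at which the spine is interior has a geometric tail bound.

Repeating this rule in the subtree at $v_\sigma$, and so on, gives stopping times
$0=\sigma_0<\sigma_1<\cdots$. They cut the steps into i.i.d.\ \emph{blocks}, numbered from one.
Put $u_n=v_{\sigma_n}$, $u_{-1}=u_0$ and $\rho_n=r(u_n)$. Then $\rho_{n+1}\le\rho_n/e$, and
$B(X,\rho_n)\subset O_{u_{n-1}}$ for $n\ge1$. An open set $O_v$ does not meet $\overline{O_w}$
for any other $w$ of the same generation. Consequently
\begin{equation}\label{inside}
\pi^{-1}B(X,\rho_n)\subset[u_{n-1}]\qquad(n\ge0).
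\end{equation}
Fix $y\in O$, put $y_n=\psi_{u_{n+1}}(y)$, and define
$$Z_n=\sup_{\rho_{n+1}\le r\le\rho_n}r^{-\alpha}
\mu\big\{\zeta\in[u_{n-1}]\setminus[u_{n+1}]:\ \pi\zeta\in B(y_n,2r)\big\}.$$
For $n\ge1$, by scaling, $Z_n$ is a fixed function of blocks $n$ and $n+1$. The variable
$Z_0$ is stochastically smaller than $Z_1$. Put $\lambda(p)=\hn{Z_1}{p}$.

\begin{lemma}\label{key}
There is $\kappa>0$ such that $\lambda(p)\le Cp^\kappa$ and $\Lambda(p)\le C\lambda(p+1)$ for
all $p\ge1$.
\end{lemma}

\begin{proof}
Put $D_n=\log(\rho_{n-1}/\rho_{n+1})$. The complement of $[u_2]$ is the union of the sets
$[w]$ over the siblings $w$ of $v_1,\dots,v_{\sigma_2}$. Let $N^*$ be their number. Since
$\hE N^p\le\EE N^{p+1}$ and $\hE e^\xi<\infty$, (\ref{stopped}) shows that
$\hn{N^*}{p}+\hn{D_1}{p}\le Cp^2$. We have
$$Z_1\le e^\alpha\sum_{0\le k\le D_1}e^{\alpha k}\sum_w
\mu\big([w]\cap\pi^{-1}B(y_1,2e^{-k})\big).$$
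Condition on the spinal families and choices. This fixes $y_1$, $D_1$ and the maps $\psi_w$,
while the subtrees at the $w$ are ordinary ones. Apply Lemma \ref{ball} to each of them after
rescaling by $\psi_w^{-1}$. This gives
$\lambda(p)\le Cp^3\hn{N^*(1+D_1)^2}{p}$, and H\"older's inequality yields the first claim.

Taking $r=\rho_n$ in the definition of $Z_n$ gives
$\mu([u_n]\setminus[u_{n+1}])\le\rho_n^\alpha Z_n$. Hence
$W(u_n)\le\sum_{j\ge0}e^{-\alpha j}Z_{n+j}$. So $U_n=Z_n+W(u_{n+1})$ satisfies
$\hn{U_n}{p}\le C\lambda(p)$. As $|X-y_n|\le\rho_{n+1}$, we infer from (\ref{inside}) that
$$\nu(B(X,r))\le r^\alpha U_n\qquad\text{if }\rho_{n+1}<r\le\rho_n.$$
For $n\ge1$, the condition on $r$ implies $\log\rho_{n-1}\in[\log r,\log r+D_n)$. The pair
$(U_n,D_n)$ is independent of $\rho_{n-1}$ and has the law of $(U_1,D_1)$. An interval of
length $t$ contains at most $t+1$ of the points $\log\rho_{n-1}$. Summing over $n$, we obtain
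for every $r\le1$
$$\hE\big(r^{-\alpha}\nu(B(X,r))\big)^p\le\hE U_0^p+\hE U_1^p(1+D_1)
\le\big(C\lambda(p+1)\big)^p\big(1+\hn{1+D_1}{p+1}\big).$$
The $p$th root of the last factor is bounded. This proves the second claim.
\end{proof}

Lemma \ref{reg} now applies to both $\lambda$ and $\Lambda$. Extended by a constant away from
zero, the function $g$ in (\ref{gauge}) is a continuous gauge, regularly varying at zero with
index $\alpha$.

\subsection{Completion of the proof}

\emph{Lower bound}. Markov's inequality with $p=\log k$ gives, for large $k$,
$$\hP\{\nu(B(X,e^{-k}))>e^2g(e^{-k})\}\le k^{-2}.$$
By the Borel--Cantelli lemma and (\ref{palm}), a.s.\ we have
$\limsup_{r\to0}\nu(B(x,r))/g(r)\le C$ for $\nu$-almost all $x$. The mass distribution
principle \cite{RT} gives $\HH^g(K)\ge W/C$.

\medskip\noindent
\emph{Upper bound}. Take a large $p$ for which (\ref{peak}) holds for $Z_1$ under $\hP$, and
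put $n=\lceil e^p\rceil$. The quantities $\sigma_j$, $\rho_j$, $y_j$ and $Z_j$ can be formed
along the ancestral line of any vertex. Call a vertex $v$ of generation $n^2$ \emph{good} if,
along its line,
$$\sigma_{3n}\le n^2,\qquad r(v)\ge e^{-n^3},\qquad\max_{n\le j<3n}Z_j>c\lambda(4p),$$
with $c$ from (\ref{peak}). Otherwise call it \emph{bad}. This property does not depend on
the subtree at $v$. Under $\hP$, each of the first two conditions fails with probability
$O(1/n)$, by Markov's inequality. The variables $Z_n,Z_{n+2},\dots,Z_{3n-2}$ are independent,
so the third fails with probability at most $(1-e^{-p/2})^n=O(1/n)$.

By Lemma \ref{key}, $g(r)\le Cr^\alpha(1+\log(1/r))^{1/8}$ for $r\le1$. So (\ref{mto}) and
the Cauchy--Schwarz inequality give
\begin{equation}\label{bad}
\EE\sum_{v\text{ bad}}g(r(v))\le C\big(\hE(1+S(v_{n^2}))^{1/4}\big)^{1/2}n^{-1/2}
\le Cn^{-1/4}.
\end{equation}

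If $v$ is good, then $\overline{O_v}$ lies in a ball $B_v=B(y_j,2r)$ with
$e^{-n^3}\le r\le e^{-n}$ and $\nu(B_v)>cr^\alpha\lambda(4p)$. For such $r$, Lemma \ref{key}
gives
$$g(12r)\le Cr^\alpha\Lambda(3\log n)\le Cr^\alpha\lambda(4p)\le C\nu(B_v).$$
From the finitely many balls $B_v$ select a disjoint subfamily whose concentric triples cover
them all. The sum of $g(\text{diameter})$ over these triples is at most $CW$. Together with
the sets $\overline{O_v}$ of the bad vertices they cover $K$, and the mesh tends to zero a.s.\
as $p\to\infty$. By (\ref{bad}) and Fatou's lemma, $\HH^g(K)\le CW$ a.s.

\medskip\noindent
\emph{Identification}. Put $H=\HH^g(K)$. This is a random variable, because $K$ is compact
and $g$ is continuous. Let $c_0=\EE H\in(0,\infty)$, and let $H(v)$ be the copy of $H$ for the
subtree at $v$. Regular variation of $g$ gives $\HH^g(\pi[v])=L(v)H(v)$. Hence
$H\le\sum_{|v|=n}L(v)H(v)$. The two sides have the same mean, so they agree a.s. It follows
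that $\EE(H|\FF_n)=c_0W_n$, and therefore $H=c_0W$. Thus $\HH^g(\pi[v])=c_0\mu([v])$ for all
$v$. For a closed set $E$,
$$\HH^g(K\cap E)\le c_0\sum_{|v|=n,\ \pi[v]\cap E\ne\emptyset}\mu([v])
\longrightarrow c_0\nu(E).$$
By inner regularity the inequality extends to Borel sets. The two measures have the same
finite total mass, so they coincide.\hfill$\square$

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $r\le1$ and put $\LL=\LL_{\alpha\log(1/r)}$. For $v,w\in\LL$ write $w\sim v$ if
$\dist(O_v,O_w)\le r$. All these sets have diameter between $cr$ and $r$, so each $v$ has at
most $C$ neighbours. Hence
$$\int\nu(B(x,r))^p\,\nu(dx)\le\sum_{v\in\LL}\Big(\sum_{w\sim v}\mu([w])\Big)^{p+1}
\le C^{p+1}\sum_{v\in\LL}\mu([v])^{p+1}.$$
The right side has mean at most $C^{p+1}r^{\alpha p}\EE W^{p+1}$. On the other hand, $r=1$ in
(\ref{Lambda}) gives $\Lambda(p)^p\ge\EE W^{p+1}$. By Lemmas \ref{expmom} and \ref{reg}(a),
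$\Lambda(p)/\|W\|_p$ is bounded away from zero and infinity. So the new gauge is exact. It is
also regularly varying, and the identification above applies to it.
\end{proof}

\section{The results for the boundary of the tree}\label{pro2}

Replacing $r_i$ by $r_i^\alpha$ and changing the gauge accordingly, we may assume $\alpha=1$.
For a gauge $g$ put $h(s)=e^sg(e^{-s})$. Monotonicity of $g$ means that
\begin{equation}\label{mono}
h(s+t)\le e^th(s)\qquad(s,t\ge0).
\end{equation}

\subsection{Covers by cylinders}

A subset of $\partial\TT$ with at least two points lies in a cylinder $[v]$ for which $L(v)$
equals its diameter. So $\HH^g$ can be computed from covers by cylinders, with cost $g(L(v))$
for $[v]$. By compactness, finite covers suffice for a cylinder. For $s\ge0$ let $V(s)$ be
the infimum of $\sum_{v\in\Gamma}g(e^{-s}L(v))$ over the finite sets $\Gamma$ whose cylinders
cover $\partial\TT$. Let $V_v(s)$ be its copy for the subtree at $v$, and put
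$$a(s)=e^s\,\EE V(s)\le h(s).$$
The function $V$ is nonincreasing, and
\begin{equation}\label{Hlim}
\HH^g([w])=\lim_{n\to\infty}\sum_{|v|=n,\ v\succeq w}V_v(S(v)),
\end{equation}
where $v\succeq w$ means that $v$ equals or descends from $w$. The limit is increasing.

Assume (\ref{llogl}) until Subsection \ref{last}. By the Hewitt--Savage law,
$$\Theta=\limsup_{n\to\infty}\frac{\mu([v_n])}{g(L(v_n))}\in[0,\infty]$$
is $\hP$-a.s.\ constant. By (\ref{palm}), the set $E_\Theta$ of rays along which the upper
limit equals $\Theta$ carries $\mu$. We use the density theorem of Rogers and Taylor
\cite{RT}, in which no constants are lost here because cylinders are nested or disjoint. It
gives
\begin{equation}\label{dens}
\HH^g(E_\Theta\cap\cdot)=\mu/\Theta\ \text{ if }\Theta>0,\qquad
\HH^g(E_\Theta)=\infty\ \text{ if }\Theta=0<W.
\end{equation}
The next lemma takes care of the rays outside $E_\Theta$.

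\begin{lemma}\label{alt}
For every gauge, either $\HH^g(\partial\TT)=\infty$ a.s.\ on survival, or $\Theta>0$ and
$\HH^g=\mu/\Theta$ a.s.
\end{lemma}

\begin{proof}
Suppose first that $a\le C$. By (\ref{Hlim}),
$\EE(\HH^g([w])|\FF_n)\le C\sum_{|v|=n,\,v\succeq w}L(v)$ for $n\ge|w|$. Letting $n\to\infty$
gives $\HH^g\le C\mu$ on cylinders, and hence on Borel sets. The second alternative now
follows from (\ref{dens}).

Suppose next that $a$ is unbounded, and put $H=\HH^g(\partial\TT)$. Fix $t>0$ and let $W'_s$
be the sum of $L(v)$ over those $v\in\LL_s$ with $S(v)\le s+t$. There are at least $e^sW'_s$
such vertices. We have $H\ge\sum_{v\in\LL_s}V_v(S(v))$. Given the tree up to $\LL_s$, the
subtrees at its vertices are independent copies of the whole tree. Since $0\le V\le g(1)$, we
also have $\EE e^{-V(s)}\le\exp(-c\,\EE V(s))$. Therefore
$$\EE e^{-H}\le\EE\exp\big(-ce^{-t}a(s+t)W'_s\big).$$
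The sum $\sum_{v\in\LL_s}L(v)$ is the conditional mean of $W$ given the tree up to $\LL_s$,
so it tends to $W$ in $L^1$. With (\ref{over}) this gives
$\limsup_{s\to\infty}\EE|W-W'_s|\le Ce^{-t}$. As $a$ is locally bounded, we can let
$s\to\infty$ in such a way that $a(s+t)\to\infty$. For every $\delta>0$ we obtain
$$\EE e^{-H}\le\PP\{W\le2\delta\}+Ce^{-t}/\delta.$$
Let $t\to\infty$ and then $\delta\to0$. Thus $\EE e^{-H}$ is at most the extinction
probability. Since $H=0$ on extinction, $H=\infty$ a.s.\ on survival.
\end{proof}

\subsection{The perpetuity along the spine}

We now form the blocks from the stopping time $\sigma=\tau(2)$, which has a geometric tail
bound. As before, $\sigma_n$ are its iterates and $u_n=v_{\sigma_n}$. Put
$$s_n=S(u_n),\qquad R_{n+1}=e^{s_n}\mu([u_n]\setminus[u_{n+1}]),\qquad F(x)=\hP\{R_1>x\}.$$
The pairs $(s_n-s_{n-1},R_n)$ are i.i.d., with $s_1\ge2$ and $\hE s_1<\infty$. The masses
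along the spine are the remainders of a perpetuity:
\begin{equation}\label{perp}
\mu([u_n])=\sum_{j\ge n}e^{-s_j}R_{j+1}.
\end{equation}
The first $s_n\ge s$ is at most $S(v_{\tau(s+2)})$. So the overshoots of $(s_n)$ are tight,
by (\ref{over}).

\begin{lemma}\label{test}
Put $I(z)=\int_0^\infty F(zh(s))\,ds$. There is $C$ such that, for all $z>0$, $I(z)<\infty$
implies $\Theta\le Cz$, and $I(z)=\infty$ implies $\Theta\ge z/C$.
\end{lemma}

\begin{proof}
The constants below do not depend on $g$, so we may take $z=1$.

Let $I(1)<\infty$. By (\ref{mono}), $\sum_kF(eh(k))<\infty$. For integers $k\ge0$ put
$$\tilde h(k)=\min_{0\le l\le k}h(l)e^{(k-l)/2}.$$
Let $l=l(k)$ be the largest $l\le k$ with $\tilde h(l)=h(l)$, and put
$j=l+\lfloor(k-l)/2\rfloor$. Then $\tilde h(k)=h(l)e^{(k-l)/2}\ge h(j)$, by (\ref{mono}).
Since $l(j)=l$, the map $k\mapsto j$ is at most two-to-one. Hence
$\sum_kF(e\tilde h(k))<\infty$.

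The integers $k_n=\lceil s_n\rceil+2$ are distinct, and $R_{n+1}$ is independent of $k_n$. By
the Borel--Cantelli lemma, $R_{n+1}\le e\tilde h(k_n)$ for all large $n$. The sequence
$e^{-k}\tilde h(k)$ shrinks by a factor of at least $e^{1/2}$ at each step. So (\ref{perp})
gives, for large $n$,
$$\mu([u_n])\le Ce^{-k_n}\tilde h(k_n)\le Cg(e^{-k_n}).$$
For $\sigma_n\le i<\sigma_{n+1}$ we have $[v_i]\subset[u_n]$ and $S(v_i)<k_n$. Thus
$\Theta\le C$.

Let $I(1)=\infty$. Choose $t$ such that, for all $s\ge0$, the event $E_s$ that some $s_n$ lies
in $[s,s+t]$ has probability at least $1/2$. By (\ref{mono}),
$$t\sum_nF(e^{-t}h(s_n))\ge\int_0^\infty F(h(s))\mathbf 1_{E_s}\,ds.$$
Put $I_T=\int_0^TF(h(s))\,ds$. The part over $[0,T]$ of the last integral is at most $I_T$ and
has mean at least $I_T/2$. So it is at least $I_T/4$ with probability at least $1/4$. As
$I_T\to\infty$, the series diverges with positive probability. On that event L\'evy's
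conditional Borel--Cantelli lemma gives $R_{n+1}>e^{-t}h(s_n)$ infinitely often. Hence
$\Theta\ge e^{-t}$.
\end{proof}

\begin{lemma}\label{dom}
$F$ is of dominated variation if and only if $G$ is. In that case $F/G$ is bounded away from
zero and infinity.
\end{lemma}

\begin{proof}
Given the spinal families and choices, $R_1=\sum_it_iW^{(i)}$, where the $W^{(i)}$ are
independent with the $\PP$-law of $W$. The weights satisfy $t_i\le1$ and
$T:=\sum_it_i\le\sum_{k\le\sigma}Q_k$.

If $Q_1>x\ge2$, then $T>x/2$. The sum $\sum_it_i(W^{(i)}\wedge1)$ is at most $T$ and has
conditional mean $c_1T$, where $c_1=\EE(W\wedge1)$. So it is at least $c_1T/2$ with conditional
probability at least $c_1/2$. This shows that
\begin{equation}\label{low}
G(x)\le CF(cx)\qquad(x\ge2).
\end{equation}

For a bound in the other direction, note that $W\le R_1+W(u_1)/4$ under $\hP$, and that
$W(u_1)$ has the same law as $W$. Hence $\hP\{y<W\le2y\}\le F(y/2)$, and
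$$y\,\PP\{W>y\}=\hE\frac yW\mathbf 1_{\{W>y\}}\le\sum_{j\ge0}2^{-j}F(2^{j-1}y)\le2F(y/2).$$
Fix $A\ge3$ and suppose $T\le x$. By the last display, the conditional probability that some
$t_iW^{(i)}$ exceeds $x$ is at most $2(T/x)F(x/2)$. The variables $1\wedge(t_iW^{(i)}/x)$ are
conditionally independent with total mean at most $T/x$. By Chernoff's bound, their sum
exceeds $A$ with conditional probability at most $(eT/(Ax))^A\le(T/x)^A$. So, whether or not
$T\le x$, the conditional probability of $\{R_1>Ax\}$ is at most
$$(1\wedge T/x)^A+2(1\wedge T/x)F(x/2).$$
Apply (\ref{stopped}) with $U_k=1\wedge Q_k/x$ and $p=A$. We obtain
\begin{equation}\label{up}
F(Ax)\le C_A\int_0^1t^{A-1}G(tx)\,dt+\varepsilon(x)F(x/2),
\end{equation}
where $\varepsilon(x)\to0$ as $x\to\infty$.

Suppose $G$ is of dominated variation, and take $A$ larger than its exponent $\varrho$ in
(\ref{potter}). By (\ref{up}), the locally bounded function $f=F/G$ satisfies
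$f(Ax)\le C+C\varepsilon(x)f(x/2)$. So $f$ is bounded. By (\ref{low}) and (\ref{potter}) it is
also bounded away from zero.

Suppose $F$ is of dominated variation, and take $A$ larger than its exponent $\varrho$. By
(\ref{low}), $G\le CF$. Splitting the integral in (\ref{up}) at $\delta\in(0,1)$ gives
$$F(x)\le CF(Ax)\le CG(\delta x)+C\big(\delta^{A-\varrho}+\varepsilon(x)\big)F(x).$$
For small $\delta$ and large $x$ we get $F(x)\le CG(\delta x)$. By (\ref{potter}) this yields
$F\le CG$.
\end{proof}

\subsection{Proof of Theorem \ref{tree}}

By Lemma \ref{alt}, every exact gauge has $0<\Theta<\infty$ and $\HH^g=\mu/\Theta$.

\medskip\noindent
\emph{Necessity}. If $G$ is of dominated variation, then so is $F$. For any gauge, $I(z)$ is
then finite for all $z$ or for none. By Lemma \ref{test}, $\Theta\in\{0,\infty\}$, so the gauge
is not exact.

\medskip\noindent
\emph{Sufficiency}. By Lemma \ref{dom}, $F$ is not of dominated variation. If $F$ vanishes
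somewhere, take $g(r)=r$. Then $\Theta<\infty$ by Lemma \ref{test}, while covering by the
$n$th generation gives $\HH^g(\partial\TT)\le W$. So $g$ is exact, by (\ref{dens}). We may
therefore assume that $F>0$ and that $F(2x)/F(x)\to0$ along some sequence $x\to\infty$.

Jensen's inequality, Wald's identity and (\ref{llogl}) give
$\hE\log(1+R_1)\le\hE\sigma\,\hE\log(1+Q)<\infty$. Choose increasing numbers $A_j$ with
$\hE\log^+(R_1/A_j)\le2^{-j}$. We shall pick $x_j>A_j$ from the above sequence and put
$\ell_j=2^{-j}/F(2x_j)$. Define $h$ as follows, starting from $t_1=0$. On $[t_j,t_j+\ell_j]$ it
equals $x_j$. Then $\log h$ falls with slope $1/4$ until $h$ reaches $A_j$, at a point $z_j$.
Then $\log h$ rises with slope $1/4$ until $h$ reaches $x_{j+1}$, at the point $t_{j+1}$. This
defines a continuous gauge with $g(2r)\le Cg(r)$, and
$$I(2)\le\sum_j\ell_jF(2x_j)+8\sum_j\hE\log^+(R_1/A_j)<\infty.$$
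Thus $\Theta<\infty$, and $\HH^g(\partial\TT)>0$ a.s.\ on survival.

It remains to choose the $x_j$ so that the measure is finite. Call $v\in\LL_{z_j}$ good if,
along its ancestral line, there is $n$ with $s_n\in[t_j,t_j+\ell_j-2]$ and $R_{n+1}>x_j$. For
$s_n$ in this range $v\succeq u_{n+1}$, so goodness does not depend on the subtree at $v$. A good
vertex has an ancestor $w=u_n$ with $L(w)\le e^{-t_j}$ and $g(L(w))<\mu([w])$. The maximal ones
among these cylinders $[w]$ are disjoint, so they cover the good cylinders at a cost of at most
$W$. By (\ref{mto}), (\ref{over}) and the Cauchy--Schwarz inequality, the other vertices of
$\LL_{z_j}$ have expected cost
\begin{equation}\label{rest}
\hE\,h(S(v_{\tau(z_j)}))\mathbf 1_{\{v_{\tau(z_j)}\text{ not good}\}}
\le CA_j\,\hP\{v_{\tau(z_j)}\text{ not good}\}^{1/2}.
\end{equation}
Let $n_j$ be the first $n$ with $s_n\ge t_j$, and put $k=\lfloor\ell_j/(2\hE s_1)\rfloor$. The
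last probability is at most
$$(1-F(x_j))^k+\hP\{s_{n_j+k}>t_j+\ell_j-2\}.$$
Let $x_j\to\infty$ along our sequence, with $j$ fixed. Then $\ell_j\to\infty$ and
$kF(x_j)\to\infty$, so the first term tends to zero. So does the second, uniformly in $t_j$,
by the law of large numbers and the tightness of overshoots. We can thus pick $x_j$ so that
$\ell_j\ge j$ and (\ref{rest}) is at most $1/j$. Fatou's lemma gives
$\HH^g(\partial\TT)\le W$ a.s.\hfill$\square$

\subsection{Proof of Theorem \ref{logtail}}\label{last}

Put $\theta=1/(q+1)$ and $k=c_G/\bar\xi$. Then $h(s)=\exp(bs^\theta)$ for large $s$,
$\theta-1=-q\theta$, and
\begin{equation}\label{bstar}
b_*=\min_{\gamma>0}\big(\gamma+k\gamma^{-q}/\theta\big).
\end{equation}

\noindent\textbf{Case $b>b_*$}. Write $b=\gamma+\beta$ with $\gamma>0$ and
$\beta\theta>k\gamma^{-q}$. Fix $B$ with $\beta\theta\,\hE(\xi\wedge B)>c_G\gamma^{-q}$. Define
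$$V^{(0)}(s)=g_b(e^{-s}),\qquad
V^{(n+1)}(s)=g_b(e^{-s})\wedge\sum_{|v|=1}V_v^{(n)}(s+S(v)).$$
This is the least cost of a set of vertices that cuts the root off from a given generation. By
K\"onig's lemma, $V^{(n)}(s)\downarrow V(s)$. We show by induction that
\begin{equation}\label{ind}
\EE V^{(n)}(s)\ge\exp(-s+\beta s^\theta)\qquad(s\ge s_0)
\end{equation}
for a suitable $s_0$ that does not depend on $n$. This is clear for $n=0$.

Independent variables $Y_i\in[0,1]$ with total mean $y$ satisfy
\begin{equation}\label{conc}
\EE\Big(1\wedge\sum_iY_i\Big)\ge1-\prod_i(1-\EE Y_i)\ge1-e^{-y}\ge\frac y{1+y}.
\end{equation}
Put $u=\exp(\gamma s^\theta)$, $\delta=\beta\theta(s+B)^{\theta-1}$ and
$\Sigma=\sum_{|v|=1}L(v)\big(1+\delta(S(v)\wedge B)\big)$. For large $s$ we have
$\Sigma\le2W_1$. Given $\FF_1$, the terms of the sum defining $V^{(n+1)}(s)$ are independent
and bounded by $g_b(e^{-s})$. By (\ref{ind}), their total conditional mean is at least
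$\exp(-s+\beta s^\theta)\Sigma$. So (\ref{conc}) and (\ref{mto}) give
\begin{align*}
e^{s-\beta s^\theta}\,\EE V^{(n+1)}(s)&\ge\EE\frac{\Sigma}{1+\Sigma/u}
\ge\hE\frac{1+\delta(\xi\wedge B)}{1+2Q/u}\\
&\ge1+\delta\,\hE(\xi\wedge B)-(1+\delta B)\,\hE(1\wedge2Q/u).
\end{align*}
Here $\delta\sim\beta\theta s^{-q\theta}$, and
$\hE(1\wedge2Q/u)=\int_0^1G(tu/2)\,dt\sim c_G\gamma^{-q}s^{-q\theta}$ by Karamata's theorem.
The right side is therefore at least one for large $s$, and (\ref{ind}) follows.

Consequently $\PP\{\HH^{g_b}(\partial\TT)=0\}<1$. As $g_b$ is regularly varying, the measure
vanishes if and only if it vanishes for the subtree of each child of the root. So this
probability is a fixed point of the generating function of $N$, and it must be the extinction
probability. Applying this to some $b'\in(b_*,b)$ and using $g_b/g_{b'}\to\infty$ at zero, we
find that $\HH^{g_b}(\partial\TT)=\infty$ a.s.\ on survival.

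\medskip\noindent\textbf{Case $b<b_*$}. Put
$\beta=\limsup_{s\to\infty}s^{-\theta}\log a(s)\le b$. It suffices to prove $\beta<0$. Indeed,
$a$ is then bounded and tends to zero, so that (\ref{Hlim}) and (\ref{mto}) give
$\EE\HH^{g_b}(\partial\TT)=\lim_n\hE a(S(v_n))=0$.

Suppose $\beta\ge0$. By (\ref{bstar}) there is $\gamma>b-\beta$ with
$\beta\theta<k\gamma^{-q}$. Choose $\eta>0$ with $b(1+\eta)^\theta-\gamma<\beta$, and put
$u=\exp(\gamma s^\theta)$ and $\tau=\tau(\eta s)$. We bound $V(s)$ as follows. Stop each ray at
its first vertex $v$ that lies in $\LL_{\eta s}$ or whose children have total weight greater
than $uL(v)$. A stopped vertex in $\LL_{\eta s}$ contributes $V_v(s+S(v))$. Any other stopped
vertex is put into the cover itself. By (\ref{mto}), the children of the latter vertices have
expected total weight at most one. So these vertices have expected total weight at most $1/u$.
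For large $s$ we obtain
\begin{equation}\label{rec}
a(s)\le\frac{h((1+\eta)s)}u+\hE\,a(s+S(v_\tau))\mathbf 1_E,\qquad
E=\{Q_1\le u,\dots,Q_\tau\le u\}.
\end{equation}

For $\epsilon\in(0,1)$ and $n=\lfloor(1-\epsilon)\eta s/\bar\xi\rfloor$ we have
$\hP(E)\le(1-G(u))^n+\hP\{S(v_n)\ge\eta s\}$. The last term is exponentially small in $s$,
since $\hE e^\xi<\infty$. Letting $\epsilon\to0$ gives
$$\limsup_{s\to\infty}s^{-\theta}\log\hP(E)\le-\eta k\gamma^{-q}.$$
For $\beta'>\beta$ and large $s$,
$$a(s+S(v_\tau))\le\exp\big(\beta'(1+\eta)^\theta s^\theta\big)
\exp\big(\beta'(S(v_\tau)-\eta s)^\theta\big).$$
By (\ref{over}), every moment of the last factor is bounded in $s$. Apply H\"older's inequality
in (\ref{rec}), let the exponent of $\hP(E)$ tend to one, and let $\beta'\downarrow\beta$. This
yields
$$\beta\le\max\big\{b(1+\eta)^\theta-\gamma,\ \beta(1+\eta)^\theta-\eta k\gamma^{-q}\big\}.$$
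The first entry is less than $\beta$ by the choice of $\eta$. The second is at most
$\beta+\eta(\beta\theta-k\gamma^{-q})<\beta$. This contradiction completes the proof.
\hfill$\square$

\end{document}
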